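\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainlemma}[theorem]{Main Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BFA}{\mathrm{BFA}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ro}{\mathrm{ro}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\N}{\mathfrak{N}}

\title{The Strength of the Bounded Proper Forcing Axiom\\ from Condensation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goldstern and Shelah proved that the bounded proper forcing axiom BPFA is
equiconsistent with a $\Sigma_1$-reflecting cardinal. The hard half of their
theorem says that BPFA makes $\aleph_2$ reflecting in $L$.

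We give a short proof which uses no covering lemma, square sequence or fine
structure. To an enumeration of an ordinal $\delta$ of size $\aleph_1$ we
attach a tree of first order theories of countable levels of $L$. By
condensation, the tree has an uncountable chain exactly when $\delta$ is not
a cardinal in $L$. One collapse and one specialization then give the theorem.
\end{abstract}

\section*{Introduction}

The bounded proper forcing axiom, introduced by Goldstern and Shelah
\cite{GS}, restricts the proper forcing axiom to antichains of size
$\aleph_1$. Unlike the full axiom, it has a small and exactly known
consistency strength. We recall the two notions involved.

\begin{definition}
For a forcing notion $P$, $\BFA(P)$ says: given $\aleph_1$ maximal antichains
of the complete Boolean algebra $\ro(P)$, each of size at most $\aleph_1$,
some filter on $\ro(P)$ meets all of them. BPFA says that $\BFA(P)$ holds for
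every proper $P$.
\end{definition}

\begin{definition}
A regular cardinal $\kappa$ is \emph{reflecting} (or $\Sigma_1$-reflecting)
if the following holds for all formulas $\varphi$ and all $a\in H(\kappa)$.
If $H(\chi)\models\varphi(a)$ for some regular $\chi\ge\kappa$, then there is
a cardinal $\delta<\kappa$ with $a\in H(\delta)$ and
$H(\delta)\models\varphi(a)$.
\end{definition}

Our aim is a simpler proof of the main theorem of \cite{GS}.

\begin{theorem}[Goldstern--Shelah]\label{main}
BPFA is equiconsistent with the existence of a reflecting cardinal. More
precisely:
\begin{enumerate}
\item[(a)] If $\kappa$ is reflecting, then some proper $\kappa$-cc forcing
notion forces BPFA.
\item[(b)] If BPFA holds, then $\aleph_2^V$ is reflecting in $L$.
\end{enumerate}
\end{theorem}

Part (a) is a bookkeeping argument, and the difficulty lies in (b). BPFA
readily turns a true statement $L_\chi\models\varphi(a)$ into
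$L_\delta\models\varphi(a)$ for some ordinal $\delta<\aleph_2$. The problem
is to guarantee that $\delta$ is a cardinal of $L$.

In \cite{GS} this is done by passing, through the covering lemma, to a
suitable model $L[A]$ and distinguishing two cases according to a cofinality.
One of the cases needs a forcing which seals the branches of a tree of
directed systems, and this rests on a branch lemma of Mitchell. The simplest
earlier proof known to us is due to Todor\v{c}evi\'c \cite{To}; see
\cite[Section 1.2]{Ho} for an account. He specializes a tree derived from
Jensen's global square sequence, and the specializing function is a
$\Sigma_1$ witness that an ordinal is regular in $L$. His proof needs only
forcing notions of the form $\sigma$-closed $*$ ccc (see also \cite{AFMS}).
However, it depends on the fine structure theory by which global square is
constructed.

We keep Todor\v{c}evi\'c's plan of collapsing and then specializing, but use
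a different tree. Its nodes are theories of countable levels of $L$ in which
a countable approximation to $\delta$ fails to be a cardinal. If $\delta$ is
not a cardinal of $L$, condensation gives an uncountable chain. Conversely,
the union of an uncountable chain is the theory of a level of $L$ in which
$\delta$ itself is not a cardinal. This equivalence (\ref{key}) is a theorem
of ZFC. So we can use it in the collapse extension just as well as in $V$,
and we need no lemma on adding branches, no assumption on $0^\#$, and no
division into cases.

The tree is built from familiar ideas. Collapsed elementary submodels of
levels of $L$ occur as nodes in Solovay's construction of a Kurepa tree, and
more recently in \cite{Sc} and \cite{FS}. Countable condensation and the
well-foundedness of direct limits of length $\omega_1$ both appear in
\cite[Section 4]{GS}. For the representation of $\Sigma^1_1$ properties of
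subsets of $\omega_1$ by trees, see \cite{MV}. Our contribution is the choice
of the tree in \ref{tree}, together with the observation that \ref{key}
replaces all the inner model theory in the earlier proofs.

\medskip\noindent
\emph{Contents.} Section 1 relates bounded forcing axioms to $\Sigma_1$
statements, and Section 2 proves \ref{main}(a). These two sections and Lemma
\ref{bmr} are known, and we prove them to keep the paper self-contained.
Section 3 introduces the tree. Section 4 proves \ref{main}(b), using only
Sections 1 and 3. The characterization of BPFA by potential isomorphisms in
\cite[Section 1]{GS} is a separate theorem, which we neither use nor reprove.

\medskip\noindent
\emph{Notation.} $\ZF^-$ is ZF without the power set axiom. The classes
$\Sigma_n$ and $\Pi_n$ refer to the L\'evy hierarchy. All our trees are such
that each node has only countably many predecessors. A function
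$c:T\to\omega$ \emph{specializes} a tree $T$ if $c(s)\ne c(t)$ whenever
$s<t$. In that case $T$ has no uncountable chain.

\section{Bounded forcing axioms and $\Sigma_1$ statements}

The following lemma is due to Bagaria \cite{Ba} and, independently, to Stavi
and V\"a\"an\"anen \cite{SV}. The use of rank functions in its proof goes
back to \cite{GS}.

\begin{lemma}\label{abs}
For a forcing notion $P$ which preserves $\omega_1$, the following are
equivalent:
\begin{enumerate}
\item[(1)] $\BFA(P)$.
\item[(2)] If $\psi$ is $\Sigma_1$, $a\in H(\aleph_2)$ and
$\Vdash_P\psi(a)$, then $\psi(a)$ is true.
\end{enumerate}
\end{lemma}

\begin{proof}
(1)$\Rightarrow$(2). Fix a transitive set $b$ of size $\aleph_1$ with
$a\in b$, and a set $U\supseteq b$ with $|U\setminus b|=\aleph_1$. Write $U$
as an increasing union of countable sets $U_i$, $i<\omega_1$.

In $V^P$, the L\"owenheim--Skolem theorem and the Mostowski collapse give a
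transitive $M\supseteq b$ with $|M\setminus b|=\aleph_1$ and
$M\models\psi(a)$. Copy $(M,\in)$ onto $U$, fixing $b$ pointwise. We obtain a
relation $E$ on $U$ and rank functions $r_i:U_i\to\omega_1$ such that:
\begin{enumerate}
\item[(i)] $(U,E)$ satisfies extensionality and $\psi(a)$;
\item[(ii)] for $u\in U$ and $x\in b$, $u\mathrel{E}x$ iff $u\in x$;
\item[(iii)] for $u,v\in U_i$, $u\mathrel{E}v$ implies $r_i(u)<r_i(v)$.
\end{enumerate}
Add Skolem functions for the two sentences in (i), so that these become
universal, and fix names for all these objects.

Each value of a Skolem function or of an $r_i$, and each truth value of
$u\mathrel{E}v$, is decided by a maximal antichain of $\ro(P)$ of size at
most $\aleph_1$. There are $\aleph_1$ values to decide, so one filter meets
all these antichains. It defines in $V$ a relation $E^*$, Skolem functions,
and functions $r_i^*$. An instance of (ii), of (iii), or of the Skolemized
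form of (i) involves only finitely many values, and a single condition in the
filter forces all of them. Hence (i)--(iii) hold for the objects in $V$.

Every $\omega$-sequence from $U$ lies in some $U_i$, so $E^*$ is well-founded
by (iii). By (ii), the collapse of $(U,E^*)$ fixes $b$ pointwise. Thus
$\psi(a)$ holds in a transitive set, and therefore in $V$.

(2)$\Rightarrow$(1). The given antichains generate a subalgebra $B$ of
$\ro(P)$ of size at most $\aleph_1$. ``Some filter on $B$ meets all the given
antichains'' is a $\Sigma_1$ statement about an isomorphic copy, in
$H(\aleph_2)$, of $B$ with these antichains. It is forced by $P$, so it is
true. Such a filter generates the required filter on $\ro(P)$.
\end{proof}

\section{Forcing BPFA from a reflecting cardinal}

We use the iteration of \cite[Section 2]{GS}, with $\Sigma_1$ statements in
place of pairs of structures.

\begin{fact}\label{refl}
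Let $\kappa$ be reflecting.
\begin{enumerate}
\item[(1)] If $\pi$ is $\Pi_1$, $a\in H(\kappa)$ and $\exists x\,\pi(x,a)$,
then $\pi(x,a)$ holds for some $x\in H(\kappa)$.
\item[(2)] $\kappa$ is inaccessible.
\item[(3)] Statement (1) remains true after forcing with any
$P\in H(\kappa)$.
\end{enumerate}
\end{fact}

\begin{proof}
(1) By L\'evy's theorem, $H(\delta)\prec_{\Sigma_1}V$ for every uncountable
cardinal $\delta$. For large regular $\chi$, $H(\chi)$ satisfies the axiom of
infinity and $\exists x\,\pi(x,a)$. So does some $H(\delta)$ with
$\delta<\kappa$. This $\delta$ is uncountable, so a witness in $H(\delta)$ is
a witness in $V$.

(2) We just saw that $\kappa>\omega$. For $\lambda<\kappa$, apply (1) to the
$\Pi_1$ formula $x=\mathcal P(\lambda)$.

(3) Suppose that $\pi(x,a)$ holds in $V[G]$, where $a\in H(\kappa)^{V[G]}$.
Choose a name $\dot a\in H(\kappa)$ for $a$, a name $\dot x$ for $x$, and
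$p\in G$ with $p\Vdash_P\pi(\dot x,\dot a)$. This forcing statement is
$\Pi_1$ in $P,p,\dot x,\dot a$. By (1) we may replace $\dot x$ by a name in
$H(\kappa)$.
\end{proof}

We quote the basic facts on proper iterations; see \cite[Chapter III]{Sh} or
\cite{Ab}.

\begin{fact}\label{iter}
Let $\kappa$ be inaccessible, and let $(P_i,\dot Q_i:i<\kappa)$ be a
countable support iteration in which each $\dot Q_i\in H(\kappa)$ names a
proper forcing. Then $P_i\in H(\kappa)$ for $i<\kappa$, the limit $P_\kappa$
is proper and $\kappa$-cc, and each quotient $P_\kappa/G_i$ is proper in
$V[G_i]$. Every subset of $\omega_1$ in $V[G_\kappa]$ lies in some $V[G_i]$
with $i<\kappa$.
\end{fact}

\begin{proof}[Proof of \ref{main}(a)]
List the pairs consisting of a $\Sigma_1$ formula and an element of
$H(\kappa)$ as $(\psi_i,\dot a_i)$, $i<\kappa$, with each pair repeated
$\kappa$ times. Define a countable support iteration as follows. If
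$\dot a_i$ is a $P_i$-name, and in $V[G_i]$ some proper forcing in
$H(\kappa)$ forces $\psi_i(\dot a_i[G_i])$, let $Q_i$ be such a forcing.
Otherwise let $Q_i$ be trivial. We choose the name $\dot Q_i$ in $H(\kappa)$.

We verify \ref{abs}(2) in $V[G_\kappa]$ for every proper $Q$. Suppose that
$Q$ forces $\psi(a)$, where $\psi$ is $\Sigma_1$ and $a\in H(\aleph_2)$.
Since $a$ is coded by a subset of $\omega_1$, there is an $i<\kappa$ with
$\psi=\psi_i$ and $a=\dot a_i[G_i]$. Then in $V[G_i]$:
\[
\text{there is a proper forcing $R$ with }\Vdash_R\psi(a). \tag{$*$}
\]
Indeed, take $P_\kappa/G_i$ below a suitable condition, followed by $Q$.

The statement $(*)$ is $\Sigma_2$. For ``$\Vdash_R\psi(a)$'' is $\Sigma_1$.
Properness, in its characterization by generic conditions, is expressed by
quantifying over finitely many iterated power sets of $R$. So it is computed
correctly in any $V_\gamma$ with $\gamma$ a limit ordinal and
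$R\in V_\gamma$, and ``$y=V_\gamma$'' is $\Pi_1$.

By \ref{refl}(3), $(*)$ has a witness $R\in H(\kappa)^{V[G_i]}$. Hence $Q_i$
forces $\psi(a)$. So $\psi(a)$ holds in $V[G_{i+1}]$, and being $\Sigma_1$ it
holds in $V[G_\kappa]$.
\end{proof}

\section{A tree which detects the cardinals of $L$}

We need only these textbook facts about $L$ (see \cite[Chapter 13]{Je}).
\begin{enumerate}
\item[(L1)] If $\theta$ is regular and uncountable, then
$L_\theta\models\ZF^-+V{=}L$. Every transitive set model of $\ZF^-+V{=}L$ is
some $L_\beta$ (condensation).
\item[(L2)] Models of $\ZF^-+V{=}L$ have definable Skolem functions. So in
such a model, expanded by any constants, the definable elements form an
elementary submodel.
\item[(L3)] If $\delta$ is an infinite cardinal of $L$, then
$H(\delta)^L=L_\delta$.
\end{enumerate}

\begin{definition}\label{tree}
Let $e$ be a bijection from $\omega_1$ onto an ordinal $\delta$. For
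$i\le\omega_1$, let $\Lang_i$ be the language with $\in$ and with constants
$\mathsf d$ and $\mathsf c_\xi$, $\xi<i$.

For $i<\omega_1$, let $\delta_i$ be the order type of $e[i]$, and let
$e_i:i\to\delta_i$ be $e{\restriction}i$ followed by the order isomorphism
from $e[i]$ onto $\delta_i$. For $\beta>\delta_i$, consider the
$\Lang_i$-structure
\[
\M_{i,\beta}=(L_\beta,\in,\delta_i,e_i(\xi))_{\xi<i},
\]
in which $\mathsf d$ denotes $\delta_i$ and $\mathsf c_\xi$ denotes
$e_i(\xi)$. Let
\[
T(e)=\{\mathrm{Th}(\M_{i,\beta}) : i<\omega_1,\ \delta_i<\beta<\omega_1,\
L_\beta\models\ZF^-+\text{``$\delta_i$ is not a cardinal''}\},
\]
ordered by inclusion.
\end{definition}

\begin{fact}\label{delta}
\leavevmode
\begin{enumerate}
\item[(1)] $T(e)$ is a tree of size at most $\aleph_1$, and distinct nodes of
a chain have distinct languages.
\item[(2)] ``$T=T(e)$'' is $\Delta_1$ in $T$, $e$ and $\omega_1$. In
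particular, $T(e)$ is unchanged by forcing which preserves $\omega_1$.
\end{enumerate}
\end{fact}

\begin{proof}
(1) The nodes are indexed by pairs of countable ordinals. A complete
$\Lang_i$-theory contains exactly one complete $\Lang_j$-theory for each
$j\le i$, so the predecessors of a node form a countable well-ordered set.

(2) Order types, the function $\beta\mapsto L_\beta$ and the satisfaction
relation are $\Delta_1$, and $i$ and $\beta$ range over the parameter
$\omega_1$.
\end{proof}

\begin{mainlemma}\label{key}
Let $e$ be a bijection from $\omega_1$ onto an ordinal $\delta$. Then $T(e)$
has an uncountable chain if and only if $\delta$ is not a cardinal in $L$.
\end{mainlemma}

\begin{proof}
Suppose that $\delta$ is not a cardinal in $L$. Choose a regular
$\theta>\delta$ such that $L_\theta\models$ ``$\delta$ is not a cardinal'',
and let $\M=(L_\theta,\in,\delta,e(\xi))_{\xi<\omega_1}$. Let $X_i$ be the
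set of elements of $\M$ definable by $\Lang_i$-formulas. By (L2), $X_i$ is a
countable elementary submodel of $L_\theta$.

The sets $X_i\cap\delta$ and the sets $e[i]$ form two continuous increasing
sequences of countable sets, both with union $\delta$. So
$X_i\cap\delta=e[i]$ for a club of $i<\omega_1$. For such an $i$, the
transitive collapse maps $X_i$ onto a countable $L_\beta$, by (L1). It sends
$\delta$ to $\delta_i$, and $e(\xi)$ to $e_i(\xi)$ for $\xi<i$. Hence the
$\Lang_i$-theory of $\M$ is $\mathrm{Th}(\M_{i,\beta})$, a node of $T(e)$.
These nodes form an uncountable chain.

Conversely, let $C$ be an uncountable chain. Then $\bigcup C$ is a complete
consistent $\Lang_{\omega_1}$-theory containing $\ZF^-+V{=}L$. By (L2) it has
a model $\N$ all of whose elements are definable. Given countably many
elements of $\N$, their definitions belong to the language of a single node
$\mathrm{Th}(\M_{i,\beta})\in C$. The same definitions pick out elements of
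$\M_{i,\beta}$, and these satisfy the same $\Lang_i$-formulas as the given
elements do in $\N$. This has two consequences:
\begin{enumerate}
\item[(i)] $\N$ has no infinite descending $\in$-sequence, because $L_\beta$
has none.
\item[(ii)] If $\N\models x\in\mathsf d$, then $x=\mathsf c_\xi^{\N}$ for
some $\xi$, because in $\M_{i,\beta}$ every member of $\mathsf d$ is the
value of some $\mathsf c_\xi$.
\end{enumerate}
By (i) and (L1) we may assume that the universe of $\N$ is some $L_\gamma$.
The theory $\bigcup C$ says that $\mathsf d$ is an ordinal and that each
$\mathsf c_\xi$ belongs to it. It contains ``$\mathsf c_\xi\in\mathsf
c_\eta$'' exactly when $e(\xi)<e(\eta)$. With (ii), this shows that
$e(\xi)\mapsto\mathsf c_\xi^{\N}$ is an order isomorphism from $\delta$ onto
$\mathsf d^{\N}$. So $\mathsf d^{\N}=\delta$. Therefore $L_\gamma$ contains a
map from a smaller ordinal onto $\delta$.
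\end{proof}

The last ingredient is the theorem of Baumgartner, Malitz and Reinhardt
\cite{BMR}, which we give with the usual ultrafilter proof.

\begin{lemma}\label{bmr}
If a tree $T$ has no uncountable chain, then some ccc forcing adds a function
specializing $T$.
\end{lemma}

\begin{proof}
Force with the finite partial functions $p:T\to\omega$ which give different
values to distinct comparable nodes. Any node can be added to the domain of a
condition, with a new value, so the generic function specializes $T$.

Suppose that $\{p_\alpha:\alpha<\omega_1\}$ is an antichain. We may assume
that the domains form a $\Delta$-system, that all $p_\alpha$ agree on its
root, and that the rest of the domain of $p_\alpha$ is
$\{t^\alpha_k:k<n\}$ for a fixed $n$. For $\alpha\ne\beta$, incompatibility
then implies that some $t^\alpha_k$ is comparable with some $t^\beta_l$.

Let $D$ be a uniform ultrafilter on $\omega_1$. For each $\alpha$ there are
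$k,l<n$ such that
\[
Y_\alpha=\{\beta:t^\alpha_k\text{ is comparable with }t^\beta_l\}\in D,
\]
and one pair $k,l$ works for all $\alpha$ in an uncountable set $Z$. Let
$\alpha,\alpha'\in Z$. The set $Y_\alpha\cap Y_{\alpha'}$ is uncountable,
while $t^\alpha_k$ and $t^{\alpha'}_k$ have only countably many predecessors.
So some $t^\beta_l$ lies above both nodes, and they are comparable. Thus
$\{t^\alpha_k:\alpha\in Z\}$ is an uncountable chain, a contradiction.
\end{proof}

\section{BPFA makes $\aleph_2$ reflecting in $L$}

We can now prove \ref{main}(b). As in \cite{To}, only part of BPFA is needed.

\begin{theorem}\label{lower}
Assume $\BFA(P)$ for all $P$ of the form $\sigma$-closed $*$ ccc. (These
forcing notions are proper.) Then $\kappa=\aleph_2^V$ is reflecting in $L$.
\end{theorem}

\begin{proof}
Clearly $\kappa$ is regular in $L$. Let $a\in L_\kappa$, and let
$\chi\ge\kappa$ be a cardinal of $L$ with $L_\chi\models\varphi(a)$. By (L3)
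it suffices to find an infinite $L$-cardinal $\delta<\kappa$ such that
$a\in L_\delta$ and $L_\delta\models\varphi(a)$.

Let $\psi$ be the statement that there are $\delta$, $e$ and $c$ such that:
\begin{enumerate}
\item[(1)] $e$ is a bijection from $\omega_1$ onto the ordinal $\delta$;
\item[(2)] $a\in L_\delta$ and $L_\delta\models\varphi(a)$;
\item[(3)] $c$ specializes $T(e)$.
\end{enumerate}
By \ref{delta}(2), $\psi$ is $\Sigma_1$ in the parameter
$(a,\omega_1)\in H(\aleph_2)$.

Let $Q_0$ be the $\sigma$-closed forcing of countable partial functions from
$\omega_1$ to $\chi$. In $V^{Q_0}$, fix a bijection $e:\omega_1\to\chi$.
Forcing does not change $L$, so $\chi$ is still a cardinal of $L$. By
\ref{key}, applied in $V^{Q_0}$, the tree $T(e)$ has no uncountable chain. By
\ref{bmr} there is a ccc forcing $Q_1$ which specializes it. Then
$P=Q_0*\dot Q_1$ preserves $\omega_1$ and forces $\psi$, with $\delta=\chi$.

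By \ref{abs}, $\psi$ is true in $V$. Let $\delta,e,c$ be witnesses. By (1),
$\omega_1\le\delta<\kappa$. By (3), $T(e)$ has no uncountable chain. So by
\ref{key}, now applied in $V$, $\delta$ is a cardinal of $L$. By (2),
$\delta$ is as required.
\end{proof}

This completes the proof of Theorem \ref{main}.

\end{document}
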